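# Almost sure convergence to the conditional measure on Brownian and fractional Brownian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a random set $B\subseteq\mathbb R^d$ and a deterministic measure $\nu$, restrict $\nu$ to the dyadic cubes of generation $k$ that meet $B$, and divide each piece by the probability that its cube is hit. Farkas proved that these measures converge in probability when $B$ is the Brownian path and $d\ge3$. We prove that they converge almost surely, with no regularity assumption on $\nu$. We prove the same for the range of $N$-parameter fractional Brownian motion of any index $H$ with $Hd\ge N$. This includes the critical dimension, and so planar Brownian motion. We compute all moments of the limit, and we confirm Farkas's conjecture on the non-extinction probability of the harmonic and equilibrium measures.

## 1 Introduction

Let $\mathcal Q_k$ be the family of half-open dyadic cubes of side $2^{-k}$ in $\mathbb R^d$, with the origin deleted from the cube that contains it. For a random set $B$ and a measure $\nu$ put
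$$\mathcal C_k(\nu)=\sum_{Q\in\mathcal Q_k}\frac{\mathbf 1\{B\cap Q\neq\emptyset\}}{\mathbb P(B\cap Q\neq\emptyset)}\,\nu|_Q .$$
In the simplest example $B$ is a uniformly chosen vertical line through the unit square. The total mass of $\mathcal C_k(\nu)$ is then a dyadic martingale, so it converges almost surely for every finite measure on the square.

For the Brownian path there is no such martingale. Farkas [2] used an $L^2$ argument to show that $\mathcal C_k(\nu)$ converges in probability, and called the limit $\mathcal C(\nu)$ the *conditional measure* of $\nu$ on $B$. He computed its first two moments in terms of the regular part $\nu_R$ of $\nu$ (Section 1.2), and left almost sure convergence open. In his setting our result is the following.

**Theorem 1.1.** *Let $B$ be the Brownian path in $\mathbb R^d$, $d\geq 3$, and let $\nu$ be locally finite with $\nu(\{0\})=0$. Then $\mathcal C_k(\nu)\to\mathcal C(\nu)$ vaguely almost surely. For every $m\ge1$, the measure $\mathbb E\,\mathcal C(\nu)^{\otimes m}$ has density*
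$$\sum_{\pi\in S_m}\prod_{i=2}^m\frac{|x_{\pi(i)}|^{d-2}}{|x_{\pi(i)}-x_{\pi(i-1)}|^{d-2}}$$
*with respect to $\nu_R^{\otimes m}$.*

This is a special case of Theorem 1.2, whose proof does not use the Markov property.

### 1.1 Notations

Fix integers $N,d\ge1$ and $H\in(0,1)$ such that
$$\beta:=d-N/H\ge0 .$$
Let $X:\mathbb R^N\to\mathbb R^d$ be fractional Brownian motion. This is the continuous centred Gaussian field with $X(0)=0$ whose coordinates are independent and have increments of variance $|t-u|^{2H}$.

Let $\zeta\in(0,\infty]$ be a lifetime independent of $X$, possibly constant. If $\beta=0$ we assume $\mathbb E\log^+\zeta<\infty$, which is the condition for the Green function below to be finite. Put
$$B=X([0,\zeta]^N),$$
where $[0,\infty]^N$ means $\mathbb R_+^N$.

The kernel is $\varphi(r)=r^{-\beta}$ if $\beta>0$, and $\varphi(r)=1+\log^+(1/r)$ if $\beta=0$. We write $\varphi(x)=\varphi(|x|)$. The energy of $\nu$ is $\iint\varphi(x-y)\,d\nu(x)\,d\nu(y)$. Lebesgue measure is denoted by $\lambda$.

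Let $p_{t_1,\dots,t_m}$ be the density of $(X(t_1),\dots,X(t_m))$, and define
$$G_m(x_1,\dots,x_m)=\int_{(\mathbb R_+^N)^m}p_{t_1,\dots,t_m}(x_1,\dots,x_m)\,\mathbb P\big(\zeta\ge\max_i|t_i|_\infty\big)\,dt_1\cdots dt_m .$$
The Green function $G=G_1$ satisfies $G\le C\varphi$ everywhere and $G\ge c\varphi$ on bounded sets.

The constants $c,C$ may change from line to line. The letter $\gamma$ denotes a small positive constant depending only on $N,d,H$.

### 1.2 Decomposition of measures

Every locally finite measure splits uniquely as $\nu=\nu_R+\nu_\perp$. Here $\nu_R$ is a countable sum of finite-energy restrictions of $\nu$ to disjoint Borel sets, which may be taken bounded, and $\nu_\perp$ is singular to every measure of finite energy. The splitting commutes with multiplication by a density. See [2, Propositions 1.7 and 1.9].

### 1.3 Summary of the main results

**Theorem 1.2.** *For every locally finite Borel measure $\nu$ on $\mathbb R^d$ with $\nu(\{0\})=0$ there is a random locally finite measure $\mathcal C(\nu)$, carried by $B$, with the following properties.*

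*(i) Almost surely $\mathcal C_k(\nu)\to\mathcal C(\nu)$ vaguely. If $\phi\in L^1(\nu)$ is Borel and has bounded support, then $\int\phi\,d\mathcal C_k(\nu)\to\int\phi\,d\mathcal C(\nu)$ almost surely. When $\zeta=\infty$ the support need not be bounded.*

*(ii) For any such measures $\nu_1,\dots,\nu_m$ and any Borel function $\Phi\ge0$,*
$$\mathbb E\int\Phi\;d\mathcal C(\nu_1)\cdots d\mathcal C(\nu_m)=\int\Phi\,\frac{G_m(x_1,\dots,x_m)}{G(x_1)\cdots G(x_m)}\;d(\nu_1)_R\cdots d(\nu_m)_R .$$
*In particular $\mathbb E\,\mathcal C(\nu)=\nu_R$.*

*(iii) Almost surely $\mathcal C(G\lambda)$ is the occupation measure of $X$ on $[0,\zeta]^N$.*

For Brownian motion with $d\ge3$ and $\zeta=\infty$, [2, Theorems 1.22 and 1.24] give (i) in probability, (ii) for $m\le2$, and (iii). Exponentially killed planar Brownian motion and fractional Brownian motion are proposed in [2, Section 1.3] as further cases, and both are covered here. Stable processes are also proposed there; we do not treat them.

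**Remark 1.3.** The case $\beta<0$, $\zeta<\infty$ is elementary. The proof of Lemma 3.1(i), with $\varphi=1$, shows that $\mathbb P(x\in B)$ is bounded below on bounded sets. Dominated convergence then gives the limit $\mathbf 1_B(x)\,\mathbb P(x\in B)^{-1}d\nu(x)$.

For Lebesgue measure and Brownian motion, (i) is a variant of the classical limit theorem for the Wiener sausage; see Spitzer [12] and Le Gall [6]. Weinryb [14] showed that suitable measures of localized Wiener sausages in $\mathbb R^3$ converge to additive functionals, under integrability and local capacity assumptions.

Our proof reveals $X$ scale by scale, using a white noise decomposition of the kind familiar from multiplicative chaos [10]. This produces a positive martingale in the sense of Kahane [5], with spatial independence as in Shmerkin and Suomala [11]. The main step is Proposition 4.2: the squares of the local masses, summed over all scales, are almost surely finite, even if the measure has infinite energy. This makes the conditional variances of $\mathcal C_k(\nu)$ summable after a subdivision of time.

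Several other ingredients have known models. Subdividing time and estimating overlaps is standard for the Wiener sausage. Splitting off an independent Gaussian vector appears in Dalang, Mueller and Xiao [1]. Coverings by sojourn times in the critical dimension go back to Talagrand [13]; see also [4]. Our treatment of $\nu_\perp$ is a size-biasing argument in the spirit of [7].

### 1.4 Application

Let $B$ be the Brownian path, $d\ge3$, and let $K\subseteq\mathbb R^d\setminus\{0\}$ be compact and non-polar. Let $\nu_K$ be the distribution of the first hitting point, which has total mass $\mathbb P(B\cap K\ne\emptyset)$. Let $e_K$ be the equilibrium measure for the kernel $G(x-y)$. The following confirms the conjecture in [2, Section 1.4].

**Corollary 1.4.** *Given $B\cap K\neq\emptyset$, both $\mathcal C(\nu_K)(\mathbb R^d)$ and $\int G\,d\mathcal C(e_K)$ are exponential with mean $1$. Hence*
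$$\mathbb P(\mathcal C(\nu_K)\ne0)=\mathbb P(\mathcal C(e_K)\ne0)=\mathbb P(B\cap K\ne\emptyset).$$

## 2 Preliminary remarks

### 2.1 Decomposition into scales

Let $W$ be an $\mathbb R^d$-valued white noise on $\mathbb R^N\times(0,\infty)$. Take a nonzero smooth radial function $\psi\ge0$ supported in $\{|y|<1/4\}$, and set $\psi_t(y,s)=s^{H-(N+1)/2}\psi((t-y)/s)$. Then
$$\|\psi_t(\cdot,s)-\psi_u(\cdot,s)\|_{L^2(\mathbb R^N)}\le Cs^{H-1/2}\min\{1,|t-u|/s\}.\tag{2.1}$$
By scaling and isotropy we may normalize $\psi$ and take $X(t)=\int(\psi_t-\psi_0)\,dW$. Define
$$\xi_s(t)=\int_{\mathbb R^N\times(0,s)}\psi_t\,dW,\qquad \xi=\xi_1,\qquad X_s=X-\xi_s .$$
Let $\mathcal F_s$ be generated by the noise on $\{(y,v):v>s\text{ or }|y|<v/4\}$. It increases as $s$ decreases. The following facts are immediate from the definitions.

(a) The field $\xi_s$ is stationary, and $\xi_s(s\,\cdot)$ has the law of $s^H\xi$. Its restrictions to sets at mutual distances at least $s/2$ are independent. Its restriction to $\{|t|\ge s/2\}$ is independent of $\mathcal F_s$.

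(b) The field $X_s$ is smooth and $\mathcal F_s$-measurable. Derivatives of order $i\ge1$ of $X_s$, and of $\xi_{s'}-\xi_s$ for $s'>s$, have variance at most $C_is^{2(H-i)}$.

(c) If $s\le2|t|$, each coordinate of $X(t)$ has conditional variance at least $cs^{2H}$ given $\{X(u):|u-t|\ge s\}$. The same holds for $\xi$ if $s\le1$. This is Pitt's local nondeterminism [8], and here it follows from (a).

A superscript $j$ stands for the subscript $2^{-j}$, as in $\xi^j$, $X^j$ and $\mathcal F^j$. Put $r_j=2^{-jH}$, so that $2^{jN}r_j^d=r_j^\beta$.

Let $\mathcal D_j$ be the family of closed dyadic cubes of side $2^{-j}$ in $\mathbb R^N_+$. Write $U=[0,1]^N$ and $U_j=2^{-j}U$. A cube $I=t_I+U_j\subseteq\mathbb R_+^N$ is *proper* if $|t_I|_\infty\ge2^{-j}$. Every cube of $\mathcal D_j$ except $U_j$ is proper. For proper $I$ let
$$f_I(u)=r_j^{-1}X^j(t_I+2^{-j}u).$$

(d) Given $\mathcal F^j$, the field $r_j^{-1}X(t_I+2^{-j}\cdot)$ on $U$ has the law of $\xi+f_I$ with $f_I$ held fixed. The restrictions of $X$ to disjoint proper cubes of $\mathcal D_j$ are conditionally independent.

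For $t\ne0$ let $q_s(t,\cdot)$ be the Gaussian conditional density of $X(t)$ given $\mathcal F_s$. Then $q_s(t,x)$ is a martingale with mean $p_t(x)$. If $g$ is the density of $\xi(0)$, then for proper $I$ and $u\in U$,
$$q^j(t_I+2^{-j}u,x)=r_j^{-d}g(x/r_j-f_I(u)).$$

For a smooth function $f$ with values in $\mathbb R^d$ define
$$\Lambda(f)=\max_{1\le|a|\le N+1}\ \sup_{[-1/2,3/2]^N}|\partial^af|,\qquad z(f,x)=\operatorname{dist}(x,f(U)),$$
$$w_{A,A'}(f,x)=(1+\Lambda(f))^{A'}(1+z(f,x))^{-A}.$$
By (b) and Sobolev's inequality, every moment of $\Lambda(f_I)$ is bounded uniformly in $I$.

### 2.2 Three lemmas

**Lemma 2.1.** *Let $Z$ be a Gaussian vector in $\mathbb R^m$ with density $p$. Let $\Theta$ be a measurable seminorm of a centred process that is jointly Gaussian with $Z$. For $F\ge0$ and $\kappa\ge1$,*
$$\mathbb E[(1+\Theta)^\kappa F(Z)]\le C_{\kappa,m}\,\mathbb E(1+\Theta)^\kappa\;\|p\|_\infty\int F .$$

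*Proof.* Write the process as $\Xi+\sum\eta_ie_i$, where $\eta$ is the standardization of $Z$, the $e_i$ are deterministic, and $\Xi$ is independent of $\eta$. By Jensen's inequality, $\|\Theta(\Xi)\|_\kappa$ and $\|\eta_i\|_\kappa\Theta(e_i)$ are at most $\|\Theta\|_\kappa$. Now condition on $\eta$ and use the boundedness of $(1+|\eta|)^\kappa e^{-|\eta|^2/2}$. ∎

For proper $I$, apply this with $Z=X(t_I)$ and $\Theta=\Lambda(f_I)+|\xi^j(t_I)|/r_j+|X(t_I)|/|t_I|^H$. If $y=(X(t_I)-x)/r_j$, then
$$1+|y|\le C(1+\Theta)(1+z(f_I,x/r_j)),\qquad 1+|x|/|t_I|^H\le(1+\Theta)(1+|y|).$$
Hence, for $A\ge2d+1$,
$$\mathbb E\,w_{A,A'}(f_I,x/r_j)\le Cr_j^d\,(|t_I|^H+|x|)^{-d}.\tag{2.2}$$
Since $g$ decays rapidly, it follows that for $t\in I$,
$$\mathbb E\big[q^j(t,x)\big(1+\Lambda(f_I)+z(f_I,x/r_j)\big)\big]\le C|t_I|^{-Hd}.\tag{2.3}$$

Let $\|\cdot\|_*$ be the Cameron–Martin norm of $\xi$. Adding a function $F$ to $\xi$ changes its law by at most $\|F\|_*$ in total variation. Also, coordinatewise,
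$$\Big|\sum c_iF(u_i)\Big|\le\|F\|_*\Big\|\sum c_i\xi(u_i)\Big\|_2 .\tag{2.4}$$

**Lemma 2.2.** *Smooth compactly supported functions have finite norm $\|\cdot\|_*$. Let $J\in\mathcal D_j$, $j\ge0$, and suppose that $|\partial^a\phi|\le L2^{j|a|}$ for $1\le|a|\le N+1$ on the concentric double of $J$. Then $\phi-\phi(t_J)$ agrees on $J$ with a function of norm at most $CL/r_j$.*

*Proof.* Since $\hat\psi(0)>0$, the spectral density of $\xi$ satisfies
$$c\int_0^1s^{2H+N-1}|\hat\psi(sv)|^2ds\ge c'(1+|v|)^{-2H-N}.$$
So $\|\cdot\|_*$ is dominated by the Sobolev norm of order $H+N/2$. Multiply $\phi(t_J+2^{-j}\cdot)-\phi(t_J)$ by a fixed cutoff that equals $1$ on $U$ and is supported in its double. The product has Sobolev norm at most $CL$. Scaling back multiplies this norm by at most $2^{jH}$. ∎

**Lemma 2.3.** *If $T_j\ge0$ and $\sum_j\mathbb E[T_j\mid\mathcal F^j]<\infty$ almost surely, then $\sum_jT_j<\infty$ almost surely.*

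*Proof.* The sum of $T_j\mathbf 1\{\sum_{i\le j}\mathbb E[T_i\mid\mathcal F^i]\le L\}$ has expectation at most $L$. Let $L\to\infty$. ∎

## 3 Hitting probabilities of small cubes

In this section we find the asymptotic probability that $\xi$ plus a smooth drift hits a small cube. The errors depend polynomially on the drift.

Let $0<\varepsilon\le1$, and define $n=n(\varepsilon)$ by $r_{n+1}<\varepsilon\le r_n$. Let $Q$ be a translate of $[0,\varepsilon)^d$ and let $x\in Q$. For $j\geq0$ put
$$h(\varepsilon)=\mathbb E\,\lambda(Q-X(U)),\qquad h_j(\varepsilon)=r_j^\beta h(\varepsilon/r_j)=\sum_{J\in\mathcal D_j,\,J\subseteq U}\mathbb E\,\lambda(Q-X(J)).$$

### 3.1 The order of magnitude

**Lemma 3.1.** *(i) For fixed $T\in(0,\infty)$ and $x$ in a bounded set,*
$$\mathbb P\big(X([0,T]^N)\text{ meets }Q\setminus\{0\}\big)\ge c\min\{1,\varphi(x)/\varphi(\varepsilon)\}.$$
*If $\beta>0$ and $T=\infty$, this holds for all $x$.*

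*(ii) We have $h(\varepsilon)\asymp1/\varphi(\varepsilon)$.*

*Proof.* Let $\tau=\int_{[0,T]^N}\mathbf 1_Q(X(t))\,dt$. Then $\mathbb E\tau\ge c\varepsilon^d\min\{\varphi(x),\varphi(\varepsilon)\}$. For $|t|\le|u|$, (c) gives
$$\mathbb P(X(u)\in Q\mid X(t))\le C\min\{1,\varepsilon^d|u-t|^{-Hd}\}.$$
Thus $\mathbb E\tau^2\le C\varepsilon^d\varphi(\varepsilon)\,\mathbb E\tau$, and the second moment method gives (i). Integrating over translates of $Q$ gives the lower bound in (ii).

For $J\in\mathcal D_n$ let $D_J=\sqrt d\,\varepsilon+\operatorname{diam}X(J)$. All moments of $D_J/\varepsilon$ are bounded, so $h(\varepsilon)\le C2^{nN}\varepsilon^d\le C\varepsilon^\beta$. It remains to prove $h(\varepsilon)\le C/n$ when $\beta=0$.

For $a\geq 0$ let $\mathcal G_a$ be generated by the noise on $\{y_1-s/4\le a\}$, and let
$$L_a(x)=\mathbb E\Big[\varepsilon^{-d}\int_{[0,2]^N}\mathbf 1\{|X(u)-x|\le\varepsilon\}\,du\Bigm|\mathcal G_a\Big].$$
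We have $\int\mathbb EL_a(x)\,dx\le C$. By Doob's inequality, the set
$$\mathcal L=\{x:L_a(x)\ge c_0n\text{ for some }a\in2^{-n}\mathbb Z\cap[0,1]\}$$
has expected volume at most $C/(c_0n)$.

Fix $J\in\mathcal D_n$ in $U$ and write $t=t_J$. For $0\le j\le n/2$ consider the disjoint cubes $R_j=t+2^{-j}(1/2,1]^N$. Given $\mathcal G_{t_1}$, for $u\in R_j$ the vector $X(u)$ is Gaussian with mean $X(t)+m(u)$, where
$$m(u)=\int_{\{y_1-s/4\le t_1\}}(\psi_u-\psi_t)\,dW .$$
Its coordinates have conditional variance $\asymp r_j^2$, because $\xi^j(u)$ is independent of $\mathcal G_{t_1}$.

Let $\eta_j$ be the average of $|m(u)|^2/r_j^2$ over $R_j$, and let $\eta=\sum_j\eta_j$. Since $\lambda(R_j)\asymp r_j^d$, Jensen's inequality gives
$$L_{t_1}(x)\ge c\sum_je^{-C\eta_j}\ge cn\,e^{-C\eta/n}\qquad\text{if }|x-X(t)|\le r_{n/2}.\tag{3.1}$$
By (2.1), the covariances between $m(u)/r_i$ and $m(v)/r_j$, for $u\in R_i$ and $v\in R_j$, are $O(2^{-\gamma|i-j|})$. Hence $\mathbb E\eta\le Cn$ and $\operatorname{Var}\eta\le Cn$. As $\eta$ is a Gaussian quadratic form, $\mathbb E(\eta-\mathbb E\eta)^4\le Cn^2$.

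Call $J$ bad if $\eta>\mathbb E\eta+n$ or $D_J>r_{n/2}$. This has probability at most $Cn^{-2}$. If $J$ is not bad and $c_0$ is small, (3.1) shows that the $\sqrt d\,\varepsilon$-neighbourhood of $X(J)$ lies in $\mathcal L$. By Cauchy–Schwarz,
$$h(\varepsilon)\le \mathbb E\lambda(\mathcal L)+C\sum_J\mathbb E[D_J^d;\,J\text{ bad}]\le C/n .\qquad∎$$

Put $\ell=n$ if $\beta>0$, and $\ell=\lfloor n/2\rfloor$ if $\beta=0$. By the lemma, $h_j(\varepsilon)\asymp h(\varepsilon)$ for $0\le j\le\ell$.

### 3.2 Estimates with a drift

Let $f$ be smooth and deterministic, and put $Z=\xi+f$. We write $P\preceq R$ if for every $A$ there are $A'$ and $C$ such that
$$P\le C\,w_{A,A'}(f,x)\,R,$$
uniformly in $f$, $\varepsilon$, $x$ and all cubes involved.

**Lemma 3.2.** *If $0\le j\le n$ and $J\in\mathcal D_j$ lies in $U$, then*
$$\Big|\mathbb P(Z(J)\cap Q\ne\emptyset)-h_j(\varepsilon)\int_Jg(x-f(u))\,du\Big|\preceq2^{-\gamma j}\,2^{-jN}\varepsilon^\beta .$$

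*Proof.* Write $t=t_J$, $\Lambda=\Lambda(f)$ and $\mathrm{vol}_f=\lambda(Q-Z(J))$. Cutting $J$ into cubes of $\mathcal D_n$ gives
$$\|\mathrm{vol}_f\|_2\le C(1+\Lambda)^d2^{-jN}\varepsilon^\beta .$$
By Lemma 2.2, the laws of $\xi$ and $Z-f(t)$ on $J$ differ by at most $C\Lambda2^{-j(1-H)}$ in total variation. Coupling and Cauchy–Schwarz give
$$|\mathbb E\,\mathrm{vol}_f-\mathbb E\,\mathrm{vol}_0|\le C(1+\Lambda)^{d+1}2^{-\gamma j}2^{-jN}\varepsilon^\beta .$$
Up to a translation, $X$ equals $\xi+\tilde f$, where $\tilde f=X-\xi+\xi(0)$ is smooth and independent of $\xi$. Averaging the last bound over $\tilde f$ shows that
$$|\mathbb E\,\mathrm{vol}_f-2^{-jN}h_j(\varepsilon)|\le C(1+\Lambda)^{d+1}2^{-\gamma j}2^{-jN}\varepsilon^\beta.\tag{3.2}$$

Next write $\xi(t)=\alpha+\alpha'$, where $\alpha'$ is the conditional expectation of $\xi(t)$ given the increments of $\xi$ on $J$. Applying (2.4) to a cutoff equal to $1$ on $U$ shows that the variance of $\alpha$ is bounded below.

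To bound $\alpha'$, take $s=2^{-j(1-H)/2}$. The function $u\mapsto\operatorname{Cov}(\xi(t)-\xi_s(t),\xi(u))$ has derivatives of order $i$ bounded by $C_is^{-i}$. By Lemma 2.2 with $L=C2^{-j}/s$, and by (2.4), the projection of $\xi(t)-\xi_s(t)$ on the increments has norm at most $Cs$. The projection of $\xi_s(t)$ has norm at most $Cs^H$. So $\|\alpha'\|_2\le C2^{-\gamma j}$, and the density $\tilde g$ of $\alpha$ satisfies
$$|\tilde g(x-f(t))-g(x-f(u))|\preceq2^{-\gamma j}\qquad(u\in J).\tag{3.3}$$

On $J$ we have $Z=\alpha+f(t)+\Delta$, where $\Delta=\alpha'+Z-Z(t)$ is independent of $\alpha$. Therefore
$$\mathbb P(Z(J)\cap Q\neq\emptyset)=\mathbb E\int_{Q-f(t)-\Delta(J)}\tilde g(y)\,dy .$$
The domain of integration has volume $\mathrm{vol}_f$. It lies within distance $D=\sqrt d\,\varepsilon+\sup_J|\Delta|$ of $x-f(t)$, and $\|D\|_\kappa\le C_\kappa(1+\Lambda)2^{-\gamma j}$ for all $\kappa$. On this domain,
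$$|\tilde g(y)-\tilde g(x-f(t))|\le C_AD(1+D)^A(1+z(f,x))^{-A}.$$
Cauchy–Schwarz, (3.2) and (3.3) complete the proof. ∎

Summing over the cubes of generation $\ell$ gives
$$\mathbb P(Z(U)\cap Q\ne\emptyset)\preceq h(\varepsilon).\tag{3.4}$$

Let $\mathcal N_b(Q)$ be the number of cubes $J\in\mathcal D_b$ in $U$ for which $Z(J)$ meets $Q$. Define
$$\omega(b,n)=\begin{cases}2^{-\gamma(n-b)}&\text{if }\beta>0,\ 1\le b\le n,\\ b/n&\text{if }\beta=0,\ 1\le b\le n/4.\end{cases}$$
Put $\varphi_i(y)=2^{-iN}(r_i+|y|)^{-d}$, and note that $\sum_{i\ge0}\varphi_i\le C\varphi$.

**Lemma 3.3.** *Let $b$ be in the range above, let $Q'$ be a translate of $Q$, and let $x'\in Q'$. Then*
$$\mathbb E[\mathcal N_b(Q)-\mathcal N_0(Q)]\preceq\omega(b,n)\,h(\varepsilon),\tag{3.5}$$
$$\mathbb E\big[(\mathcal N_b(Q)-\mathcal N_0(Q))\,\mathcal N_b(Q')\big]\preceq\omega(b,n)\,h(\varepsilon)^2\sum_{i=0}^n\varphi_i(x-x'),\tag{3.6}$$
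$$0\le h_b(\varepsilon)-h(\varepsilon)\le C\omega(b,n)\,h(\varepsilon).\tag{3.7}$$

*Proof.* Let $\eta=h(\varepsilon/r_\ell)$, so that $\eta\le C$ and $\eta r_\ell^\beta\asymp h(\varepsilon)$. Take $J_1,J_2,J_3\in\mathcal D_\ell$ in $U$, with corners $t_i=t_{J_i}$. Let $E_1$, $E_2$ be the events that $Z(J_1)$, $Z(J_2)$ meet $Q$, and let $E_3$ be the event that $Z(J_3)$ meets $Q'$. For $i=2,3$ put
$$\delta_i=\max\{2^{-\ell},\min_{i'<i}|t_i-t_{i'}|\},\qquad\eta_i=\begin{cases}\eta&\text{if }\delta_i>3\sqrt N2^{-\ell},\\1&\text{otherwise.}\end{cases}$$
We claim that
$$\mathbb P(E_1\cap E_2\cap E_3)\preceq\eta r_\ell^d\cdot\frac{\eta_2r_\ell^d}{\delta_2^{Hd}}\cdot\frac{\eta_3r_\ell^d}{(\delta_3^H+|x-x'|)^d},\tag{3.8}$$
and that the first two factors bound $\mathbb P(E_1\cap E_2)$ in the same sense.

Put $x_1=x_2=x$, $x_3=x'$ and $y_i=(Z(t_i)-x_i)/r_\ell$. Let $\Theta$ be $1+\Lambda(f)$ plus the sum of all the seminorms
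$$\Lambda\big(r_\ell^{-1}(\xi-\xi^\ell)(t_i+2^{-\ell}\cdot)\big),\quad\frac{|\xi^\ell(t_i)|}{r_\ell},\quad|\xi(t_i)|,\quad\frac{|\xi(t_i)-\xi(t_{i'})|}{|t_i-t_{i'}|^H}\quad(t_i\neq t_{i'}).$$
These seminorms have bounded moments.

Condition on the noise at scales $s>2^{-\ell}$. By (3.4), for every $A$ the event $E_i$ has conditional probability at most $C\eta\,\Theta^\kappa(1+|y_i|)^{-A}$, with $\kappa=\kappa(A)$. Events belonging to different components of $J_1\cup J_2\cup J_3$ are conditionally independent. Within a component we use Hölder's inequality. So for every $A$ the conditional probability of the intersection is at most
$$C\eta\eta_2\eta_3\,\Theta^{\kappa}\prod_i(1+|y_i|)^{-A}.$$
The triangle inequality gives
$$1+z(f,x)\le\Theta\,(1+|y_1|),\qquad 1+|x-x'|/\delta_3^H\le C\Theta\prod_i(1+|y_i|).$$
We may therefore insert any fixed negative powers of the two left-hand sides, at the cost of changing $A$ and $\kappa$. Now apply Lemma 2.1 to the values of $Z$ at the distinct points among the $t_i$. By (c), each new point $t_i$, $i\ge2$, contributes a factor at most $C\delta_i^{-Hd}$ to the joint density. This proves (3.8). The case of two events is the same.

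The difference $\mathcal N_b(Q)-\mathcal N_0(Q)$ is at most the number of pairs $J_1,J_2$ that lie in different cubes of $\mathcal D_b$ and for which $E_1\cap E_2$ occurs. Among pairs in different cubes of $\mathcal D_b$, at most $C2^{\ell N}2^{(\ell-i)N}\min\{1,2^{b-i}\}$ have $\delta_2\asymp2^{-i}$. So the product of the first two factors in (3.8) sums to at most
$$C\eta r_\ell^\beta\Big(2^{b-\ell}+\eta\sum_{i=0}^\ell(r_\ell/r_i)^\beta\min\{1,2^{b-i}\}\Big)\le C\omega(b,n)h(\varepsilon).$$
This is (3.5).

For fixed $J_1,J_2$, the sum of the third factor over $J_3$ is at most
$$Cr_\ell^\beta\Big(\varphi_\ell(x-x')+\eta\sum_{i=0}^\ell\varphi_i(x-x')\Big)\le Ch(\varepsilon)\sum_{i=0}^n\varphi_i(x-x').$$
Here we used $\eta\asymp1$ if $\beta>0$. If $\beta=0$, we used that $\eta\asymp1/(\ell+1)$ and that $\varphi_i$ decreases in $i$. This gives (3.6).

Finally, (3.7) follows by taking $f=\tilde f$ in (3.5), averaging, and integrating over the translates of $Q$. ∎

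**Proposition 3.4.** *We have*
$$\Big|\mathbb P(Z(U)\cap Q\ne\emptyset)-h(\varepsilon)\int_Ug(x-f(u))\,du\Big|\preceq h(\varepsilon)^{1+\gamma}.$$

*Proof.* For bounded $n$ this follows from (3.4). Otherwise take $b=\lceil n/2\rceil$ if $\beta>0$, and $b=\lceil\sqrt n\rceil$ if $\beta=0$. Sum Lemma 3.2 over generation $b$, and apply (3.5) and (3.7). ∎

### 3.3 Hitting probabilities of $B$

Let $Q_k(x)$ be the element of $\mathcal Q_k$ that contains $x\neq0$.

**Proposition 3.5.** *(i) Let $I,I'$ be proper dyadic cubes with disjoint interiors. The probability that both $X(I)$ and $X(I')$ meet $Q$ is at most $C_{I,I'}h(\varepsilon)^{1+\gamma}$.*

*(ii) Uniformly on compact subsets of $\mathbb R^d\setminus\{0\}$,*
$$\mathbb P(B\cap Q_k(x)\ne\emptyset)/h(2^{-k})\to G(x).$$

*Proof.* (i) After subdividing, we may assume that $I,I'\in\mathcal D_j$ and that their sup-distance from the origin is at least $2^{2-j}$. If they are disjoint, use (d) and (3.4). Otherwise they are two children of a proper cube of side $2^{1-j}$, not necessarily dyadic. Then use (d) and (3.5) with $b=1$.

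(ii) Let $E$ be a finite union of proper dyadic cubes. Proposition 3.4, (d), (3.7) and part (i) give, uniformly in $x$,
$$\mathbb P(X(E)\cap Q\ne\emptyset)=h(\varepsilon)\Big(\int_Ep_t(x)\,dt+o(1)\Big).$$
For fixed $i$, approximate $[0,\zeta]^N\cap(U_{-i}\setminus U_i)$ from inside and outside by such unions, and average over $\zeta$. This gives the required asymptotics for this part of the time set.

The remaining times are negligible as $i\to\infty$. Indeed, for $-\infty<j\le n$, (3.4) and (2.2) bound the contribution of $U_{j-1}\setminus U_j$ by
$$Ch(\varepsilon/r_j)(1+|x|/r_j)^{-d}\,\mathbb P(\zeta\ge2^{-j})\le Ch(\varepsilon)\,\varphi(r_j)(1+|x|/r_j)^{-d}\,\mathbb P(\zeta\ge2^{-j}).$$
After division by $h(\varepsilon)$ this is summable over $j\in\mathbb Z$, uniformly for $|x|$ bounded below. The cube $U_n$ contributes at most $C(\varepsilon/|x|)^d=o(h(\varepsilon))$. ∎

## 4 The limit measure

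In this section we construct the limit and prove the square function estimate. Here and in Section 5, $\mathbb T=[0,T]^N$, where $T$ is a positive integer; if $\beta>0$ we also allow $T=\infty$. We fix a Borel measure $\sigma$ with
$$\int\varphi(x)\,d\sigma(x)<\infty.\tag{4.1}$$
Later $\sigma$ will be a restriction of $\nu/G$. We shall use the elementary bound
$$\int_{\mathbb T}(|t|^H+|x|)^{-d}\,dt\le C\varphi(x).\tag{4.2}$$

On $\mathbb T\times\mathbb R^d$ define
$$\mu_s=q_s(t,x)\,dt\,d\sigma(x),\qquad M_s(E)=\mu_s(E\times\mathbb R^d).$$
The mean $\bar\mu=p_t(x)\,dt\,d\sigma(x)$ is a finite measure. Martingale convergence for a countable family of test functions shows that $\mu^j$ has an almost sure vague limit $\mu=\mu^{[\sigma]}$, with $\mathbb E\mu\le\bar\mu$.

For each Borel $F\in L^1(\bar\mu)$ we have $\mu^j(F)\to\mu(F)$ almost surely. Indeed, $F\mapsto\lim_j\mu^j(F)$ and $F\mapsto\mu(F)$ are contractions from $L^1(\bar\mu)$ to $L^1(\mathbb P)$ that agree on a dense set. Consequently $\mu^{[\phi\sigma]}=\phi(x)\mu^{[\sigma]}$ whenever both sides are defined, and the construction is consistent in $T$. Put $M(E)=\mu(E\times\mathbb R^d)$.

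### 4.1 The square function

Let $\mathcal D_j^*$ be the set of proper cubes of $\mathcal D_j$ in $\mathbb T$, for $j\ge0$. For $I\in\mathcal D_j^*$ and $K\ge1$ let
$$v_K(I)=r_j^{-\beta}\,\mathbf 1\{\Lambda(f_I)\le K\}\;\sigma\{x:z(f_I,x/r_j)\le K\}.$$
Since $g$ is bounded below on bounded sets,
$$M^j(J)\ge c_Kv_K(I)\qquad\text{for all }J\in\mathcal D_{j+2},\ J\subseteq I.\tag{4.3}$$
The filtration $(\mathcal F_s)_{s\le1}$ reveals a white noise continuously. By martingale representation its martingales have continuous versions, and we use these. For $L>0$ let
$$\Omega_j=\{M_s(\mathbb T)<L\text{ for all }s\in[2^{-j},1]\},\qquad\Omega_\infty=\bigcap_j\Omega_j .$$
By Doob's inequality, $\mathbb P(\Omega_\infty)\to1$ as $L\to\infty$.

**Lemma 4.1.** *For all $K$ and $L$,*
$$\sum_{j\ge0}\sum_{I\in\mathcal D_j^*}\mathbb E[v_K(I)^2;\Omega_j]<\infty .$$

*Proof.* Let $I^-,I^+\in\mathcal D_{j+2}$ be the subcubes at two opposite corners of $I\in\mathcal D_j^*$. Their distance is at least $2^{-j-1}$. For $s\le2^{-j}$, the martingales $M_s(I^-)$ and $M_s(I^+)$ are therefore driven by disjoint parts of the noise. On $\Omega_j$ their product is an integrable martingale.

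Fix $n$, and stop at the first scale $\rho$ at which $M_\rho(\mathbb T)\ge L$ or $\rho=2^{-n}$. For $j\le n$, (4.3) and optional stopping give
$$c_K^2\,\mathbb E[v_K(I)^2;\Omega_j]\le\mathbb E[M_\rho(I^-)M_\rho(I^+);\Omega_j].$$
As $I$ ranges over all generations, the sets $I^-\times I^+$ have disjoint interiors. So the right-hand sides sum to at most
$$\mathbb E[M_\rho(\mathbb T)^2;\Omega_0]\le L\,\bar\mu(\mathbb T\times\mathbb R^d).$$
Here we used continuity, which gives $M_\rho(\mathbb T)\le L$ on $\Omega_0$. Let $n\to\infty$. ∎

We now remove the truncation at $K$. Let $\theta=2^{H-1}<1$. Fix $A\ge2d+1$ so large that
$$\max\Big\{\Big(\frac{1+\theta}2\Big)^A,\Big(\frac2{1+2^H}\Big)^A\Big\}\le2^{-Hd-2}.\tag{4.4}$$
Then fix $A'\ge A$ so large that all estimates $\preceq$ of Section 3, and the square root of (3.4), hold with the weight $w=w_{A,A'}$. For $I\in\mathcal D^*_j$ put
$$w(I)=r_j^{-\beta}\int w(f_I,x/r_j)\,d\sigma(x),\qquad V_j=\sum_{I\in\mathcal D_j^*}w(I),\qquad S_j=\sum_{I\in\mathcal D_j^*}w(I)^2.$$

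**Proposition 4.2.** *Almost surely, $\sum_jS_j<\infty$ and $V^*:=\sup_jV_j<\infty$.*

*Proof.* For $I\in\mathcal D_j^*$ let
$$\phi_I=r_j^{-1}(\xi^j-\xi^{j+1})(t_I+2^{-j}\cdot),\qquad\Gamma_I=2\Lambda(\phi_I)+2\sup_U|\phi_I| .$$
The $\Gamma_I$ have a common law with all moments finite. Those of generation $j$ are jointly independent of $\mathcal F^j$, and each is independent of all but boundedly many of the others. Choose $K\ge1$ so that $Z_I=(1+\Gamma_I/K)^{A+A'}$ satisfies $\mathbb EZ_I^2\le4$. In this proof we replace $w$ by the comparable weight $(K+\Lambda)^{A'}(K+z)^{-A}$.

Write $\Lambda=\Lambda(f_I)$ and $z=z(f_I,x/r_j)$. For a child $J$ of $I$,
$$\Lambda(f_J)\le\theta\Lambda+\Gamma_I,\qquad z(f_J,x/r_{j+1})\ge2^Hz-\Gamma_I .$$
Hence
$$w(f_J,x/r_{j+1})\le Z_I\,(K+\theta\Lambda)^{A'}(K+2^Hz)^{-A}.$$
If $\Lambda>K$ or $z>K$, then by (4.4) the right-hand side is at most $2^{-Hd-2}Z_I\,w(f_I,x/r_j)$. Otherwise it is at most $CZ_I$. Since $2^N(r_j/r_{j+1})^\beta=2^{Hd}$, we obtain
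$$\sum_{J\text{ child of }I}w(J)\le Z_Iu_I,\qquad u_I:=\tfrac14w(I)+Cv_K(I).\tag{4.5}$$

Let $R_0=V_0$. For $j\ge1$ let $R_j$ be the sum of $w(I)$ over the proper children of $U_{j-1}$. The cubes that occur in $R_0,R_1,\dots$ tile $\mathbb T\setminus\{0\}$. So (2.2), (4.2) and (4.1) give $\sum_j\mathbb ER_j<\infty$.

Put $s_j=\mathbb E[S_j;\ \Omega_j,\ R_0,\dots,R_j\le L]$. Then $s_0\le L\,\mathbb ER_0$, and squaring (4.5) gives
$$s_{j+1}\le\tfrac12s_j+C\sum_{I\in\mathcal D_j^*}\mathbb E[v_K(I)^2;\Omega_j]+L\,\mathbb ER_{j+1}.$$
By Lemma 4.1, $\sum s_j<\infty$. Letting $L\to\infty$ proves the first assertion.

Let $D_j=\sum_{I\in\mathcal D^*_j}(Z_I-\mathbb EZ_I)u_I$. Since $u_I\le Cw(I)$, we have $\mathbb E[D_j^2\mid\mathcal F^j]\le CS_j$. Thus $D_j\to0$ almost surely, by Lemma 2.3. By (4.5) and (4.3),
$$V_{j+1}\le\tfrac12V_j+CM^j(\mathbb T)+R_{j+1}+D_j .$$
The last three terms are almost surely bounded in $j$, and hence so is $V_j$. ∎

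### 4.2 Degenerate case

**Proposition 4.3.** *If $\sigma=\sigma_\perp$, then $\mu=0$ almost surely.*

*Proof.* We may assume that $\sigma$ is finite. Its potential is infinite $\sigma$-almost everywhere, because the restriction of $\sigma$ to a set where the potential is bounded has finite energy. Thus, with $a_j(x)=r_j^{-\beta}\sigma\{y:|y-x|\le r_j\}$,
$$\sum_ja_j(x)=\infty\qquad\text{for $\sigma$-almost every }x.\tag{4.6}$$

Write $\mathbb E[\mu;\Omega_\infty]=\varrho(t,x)\,dt\,d\sigma(x)$. Suppose the conclusion fails. Then for some $L$, some $\delta>0$ and some proper dyadic cube $I_0$, the set $F=\{(t,x):t\in I_0,\ \varrho(t,x)\ge2\delta\}$ has positive measure. Fatou's lemma gives $\mathbb E[\mu\mid\mathcal F^j]\le\mu^j$. Hence $\mathbb E[q^j(t,x);\Omega_j]\ge2\delta$ almost everywhere on $F$.

For large $j$ let $I\in\mathcal D^*_j$ be the cube containing $t$. By (2.3) there is $K$, independent of $j,t,x$, such that almost everywhere on $F$,
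$$\mathbb E\big[q^j(t,x);\ \Omega_j,\ \Lambda(f_I)+z(f_I,x/r_j)\le K-1\big]\ge\delta .$$
On this event $v_K(I)\ge a_j(x)$. Moreover $q^j\le Cr_j^{-d}$, and
$$\sum_{I\in\mathcal D_j^*}v_K(I)^2=\iint r_j^{-d}\,\mathbf 1\{\Lambda(f_I)\le K,\ z(f_I,x/r_j)\le K\}\,v_K(I)\,dt\,d\sigma(x).$$
It follows that
$$\sum_{I\in\mathcal D_j^*}\mathbb E[v_K(I)^2;\Omega_j]\ge c\delta\iint_Fa_j(x)\,dt\,d\sigma(x).$$
By (4.6) this contradicts Lemma 4.1. ∎

### 4.3 Non-degenerate limit and multiple integration

**Proposition 4.4.** *The measure $\mu$ is almost surely carried by the graph of $X$. If $\sigma_1,\dots,\sigma_m$ satisfy (4.1), then*
$$\mathbb E\big[\mu^{[\sigma_1]}\otimes\dots\otimes\mu^{[\sigma_m]}\big]=p_{t_1,\dots,t_m}(x_1,\dots,x_m)\prod_idt_i\,d(\sigma_i)_R(x_i).$$

*Proof.* Let $F(t,x)=\min\{1,|x-X(t)|\}$. For fixed $t\ne0$, (2.3) gives $\mathbb E[q^j(t,x)F(t,x)]=O(r_j)$. This expectation is also at most $p_t(x)$. Hence $\mathbb E\mu^j(F)\to0$, and $\mu(F)=0$ by lower semicontinuity.

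By additivity and Proposition 4.3, it suffices to prove the formula for finite measures of finite energy. Let $\sigma$ be such a measure, and let $t,u$ lie in a fixed proper dyadic cube $I$. For small $s$, the expectation $\mathbb E[q_s(t,x)q_s(u,y)]$ is the density at $(x,y)$ of $(X_s(t)+Z,\,X_s(u)+Z')$, where $Z,Z'$ are independent copies of $\xi_s(0)$, independent of $W$.

Put $D=\max\{s,|t-u|\}$. This density is at most $C_ID^{-Hd}$: use the independence of $Z'$ if $D=s$, and (c) otherwise. The difference of the two vectors has variance at most $CD^{2H}$. Therefore
$$\mathbb E[q_s(t,x)q_s(u,y)]\le C_ID^{-Hd}e^{-c|x-y|^2/D^{2H}}\le C_I(|t-u|^H+|x-y|)^{-d}.$$
By (4.2) the last function is integrable over $I\times I$ against $dt\,du\,d\sigma\,d\sigma$.

So $M_s(I)$ is bounded in $L^2$, and $\mathbb E[\mu\mid\mathcal F^j]=\mu^j$. The same bound shows that
$$\mathbb E\sum_{J\in\mathcal D_j,\,J\subseteq I}M(J)^2\to0 ,$$
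so $M$ has no atoms. Thus neither side of the formula charges the set where two of the times coincide or one of them is $0$.

The complement of that set is a countable union of products of pairwise disjoint proper cubes $I_1,\dots,I_m$ of a common generation $j$. By (d), for Borel sets $E_i$ the variables $\mu^{[\sigma_i]}(I_i\times E_i)$ are independent given $\mathcal F^j$. Their conditional means are $\int_{I_i\times E_i}q^j\,dt\,d\sigma_i$. Again by (d),
$$\mathbb E\prod_iq^j(t_i,x_i)=p_{t_1,\dots,t_m}(x_1,\dots,x_m)\qquad(t_i\in I_i).$$
The formula follows. ∎

## 5 Almost sure convergence

In this section we compare the mass of the cubes that are hit with the martingale limit. Let $\varepsilon=2^{-k}$ and $n=n(\varepsilon)=\lfloor k/H\rfloor$. Define
$$Y_k(E)=h(\varepsilon)^{-1}\sigma\{x:X(E)\cap Q_k(x)\ne\emptyset\},\qquad Y_{k,a}(E)=\sum_{I\in\mathcal D_a,\ I\subseteq E}Y_k(I).$$
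By (4.1), the element of $\mathcal Q_k$ at the origin has $\sigma$-mass $o(h(\varepsilon))$. We may therefore put the origin back into it in the proofs below.

**Theorem 5.1.** *Let $E$ be $\mathbb T$ or a finite union of dyadic cubes in $\mathbb T$. Then $Y_k(E)\to M(E)$ almost surely.*

If $\beta>0$, let $\mathcal K$ be the set of all large integers. If $\beta=0$, fix a small $\delta>0$ and let $\mathcal K$ consist of the large integers of the form $\lfloor(1+\delta)^i\rfloor$.

Fix an integer $m\ge16$. For large $k\in\mathcal K$ we choose a deterministic generation $a=a(k)$ as follows.

- If $\beta>0$, let $a=n-m$.
- If $\beta=0$, let $a$ minimize $c_j=\mathbb E[S_j/(1+\sum_iS_i)]$ over $n/(2m)\le j\le n/m$.

In the second case the intervals have bounded overlap and $\sum c_j\le1$, so $\sum_{k\in\mathcal K}n\,c_{a(k)}<\infty$. In both cases each value of $a$ occurs boundedly many times, and Proposition 4.2 gives
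$$\sum_{k\in\mathcal K}\frac{S_{a}}{h(\varepsilon/r_{a})}<\infty\qquad\text{almost surely.}\tag{5.1}$$
In the next two lemmas the constant in the conclusion does not depend on $m$.

**Lemma 5.2.** *For $E$ as in Theorem 5.1, almost surely*
$$\limsup_{k\in\mathcal K}|Y_{k,a}(E)-M(E)|\le CV^*/m .$$

*Proof.* We first treat the cube $U_a$. We have $1/h(\varepsilon)\le C_m\varphi(r_a)$. So the points with $|x|\le2\sqrt d\,r_a$ contribute to $Y_k(U_a)$ at most
$$C_m\int_{|x|\le2\sqrt dr_a}\varphi\,d\sigma\to0 .$$
For any other $x$, the set $X(U_a)$ meets $Q_k(x)$ with probability at most $C(r_a/|x|)^d$. Since
$$\sum_{a\geq0:\,r_a<|x|}\varphi(r_a)(r_a/|x|)^d\le C\varphi(x),$$
the expected contributions of these points are summable over $\mathcal K$. Hence $Y_k(U_a)\to0$ almost surely. Also $\limsup_aM^a(U_a)\le\inf_iM(U_i)=0$.

Now let $I\in\mathcal D_a^*$. By Proposition 3.4 and (3.7), for large $k$,
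$$\mathbb E[Y_k(I)\mid\mathcal F^a]=\frac{h_a(\varepsilon)}{h(\varepsilon)}\Big(M^a(I)+O\big(h(\varepsilon/r_a)^\gamma w(I)\big)\Big)=M^a(I)+O(w(I)/m).$$
Here we used $M^a(I)\le Cw(I)$. By Minkowski's inequality and the square root of (3.4),
$$\mathbb E[Y_k(I)^2\mid\mathcal F^a]\le C\,\frac{h(\varepsilon/r_a)}{h(\varepsilon)^2}\,r_a^{2\beta}w(I)^2\le\frac{Cw(I)^2}{h(\varepsilon/r_a)}.$$
By (d), the sum of $Y_k(I)$ over the proper cubes $I\subseteq E$ has conditional variance at most $CS_a/h(\varepsilon/r_a)$. By (5.1) and Lemma 2.3, the difference between this sum and its conditional mean tends to $0$ almost surely along $\mathcal K$. Since $M^a(E)\to M(E)$, the lemma follows. ∎

**Lemma 5.3.** *Let $\sigma$ be finite and of finite energy. Let $E$ be a finite union of cubes of $\mathcal D^*_{j_0}$, where $j_0\ge1$. Then almost surely*
$$\limsup_{k\in\mathcal K}\big(Y_{k,a}(E)-Y_k(E)\big)\le CV^*/m .$$

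*Proof.* By Proposition 3.5(i), $\mathbb E[Y_{k,j_0}(E)-Y_k(E)]\le Ch(\varepsilon)^\gamma$, which is summable over $\mathcal K$. So this difference tends to $0$ almost surely.

Define $j_{l+1}=j_l+1$ if $\beta>0$, and $j_{l+1}=2j_l$ if $\beta=0$. Below, $l$ ranges over the indices with $j_l<a$. Since $Y_{k,j}(E)$ increases in $j$, it suffices to bound $\sum_lO_l$, where
$$O_l=Y_{k,j_{l+1}}(E)-Y_{k,j_l}(E).$$
Put $\omega_l=\omega(j_{l+1}-j_l,\,n-j_l)$. This is comparable to $2^{-\gamma(n-j_l)}$ if $\beta>0$, and to $j_l/n$ if $\beta=0$. In particular $\sum_l\omega_l\le C/m$.

Fix $l$ and write $j=j_l$. Then $O_l$ is the sum of $O(I)=Y_{k,j_{l+1}}(I)-Y_k(I)$ over the cubes $I\in\mathcal D_j$ in $E$. Apply Lemma 3.3 through (d), with $\varepsilon/r_j$ in place of $\varepsilon$. We have $h_j(\varepsilon)\asymp h(\varepsilon)$ and $\varphi_i(y/r_j)=r_j^\beta\varphi_{i+j}(y)$. Therefore
$$\mathbb E[O(I)\mid\mathcal F^j]\le C\omega_l\,w(I),$$
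$$\mathbb E[O(I)^2\mid\mathcal F^j]\le C\omega_l\,r_j^{-\beta}\iint w(f_I,x/r_j)\sum_{i=j}^n\varphi_i(x-y)\,d\sigma(x)\,d\sigma(y).$$
The first bound gives $\sum_l\mathbb E[O_l\mid\mathcal F^{j_l}]\le CV^*/m$.

It remains to treat $D_l=O_l-\mathbb E[O_l\mid\mathcal F^{j_l}]$. Let $e_i=\iint\varphi_i(x-y)\,d\sigma\,d\sigma$. Finite energy gives $\sum_ie_i<\infty$. By the second bound and (2.2),
$$\mathbb EO(I)^2\le C_E\,\omega_l\,2^{-jN}\sum_{i=j}^ne_i .$$
So (d) yields $\mathbb ED_l^2\le C_E\,\omega_l\sum_{i=j_l}^ne_i$. By Cauchy–Schwarz,
$$\mathbb E\Big(\sum_l|D_l|\Big)^2\le\sum_l\omega_l^{1/2}\sum_l\omega_l^{-1/2}\,\mathbb ED_l^2\le C_E\sum_{i\le n}e_i\sum_{l:\,j_l\le i}\omega_l^{1/2}.$$
The inner sum is at most $C2^{-\gamma(n-i)/2}$ if $\beta>0$, and at most $C(i/n)^{1/2}$ if $\beta=0$. In both cases its sum over the $k\in\mathcal K$ with $n\ge i$ is bounded uniformly in $i$. The last display is therefore summable over $\mathcal K$, and $\sum_l|D_l|\to0$ almost surely. ∎

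*Proof of Theorem 5.1.* We have $Y_k(E)\le Y_{k,a}(E)$ for large $k$. Letting $m\to\infty$ in Lemma 5.2 gives $\limsup_{k\in\mathcal K}Y_k(E)\le M(E)$.

For finite $\sigma$ of finite energy, Lemmas 5.2 and 5.3 give $\liminf_{k\in\mathcal K}Y_k(E)\ge M(E')$ for every finite union $E'\subseteq E$ of proper dyadic cubes. Exhausting $E\setminus\{0\}$ gives the lower bound $M(E)$. For general $\sigma$, add these bounds over the finite-energy pieces of $\sigma_R$ and use Proposition 4.3. This proves convergence along $\mathcal K$, which is the theorem if $\beta>0$.

Let $\beta=0$. Both $h(2^{-k})$ and $h(2^{-k})Y_k(E)$ decrease in $k$. For consecutive elements $k<k'$ of $\mathcal K$, (3.7) with $b=\lceil(k'-k)/H\rceil$ gives
$$h(2^{-k})\le(1+C\delta)\,h(2^{-k'}).$$
So every limit point of the full sequence $Y_k(E)$ lies between $M(E)/(1+C\delta)$ and $(1+C\delta)M(E)$. Let $\delta\to0$ along a sequence. ∎

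## 6 Existence of the conditional measure

*Proof of Theorem 1.2.* Restrictions of $\nu/G$ to bounded sets satisfy (4.1). Their limit measures are consistent, and they define a measure $\mu$ on $\mathbb R_+^N\times\mathbb R^d$ that is independent of $\zeta$. Set
$$\mathcal C(\nu)=\mu([0,\zeta]^N\times\cdot\,).$$
By Proposition 4.4, this measure is carried by $B$ and satisfies (ii). In particular it is locally finite.

Theorem 5.1 also holds for $E=[0,\zeta]^N$. Indeed, when $\zeta$ is finite we approximate it from both sides by dyadic rationals, and the boundary of $[0,\zeta]^N$ almost surely has no mass.

For (i) we may assume $\phi\ge0$. Let $A_i=\{1/i\le|x|\le i\}$. Proposition 3.5(ii), and Theorem 5.1 for $\sigma=\mathbf 1_{A_i}\phi\,\nu/G$, give
$$\int_{A_i}\phi\,d\mathcal C_k(\nu)\to\int_{A_i}\phi\,d\mathcal C(\nu)\qquad\text{almost surely.}$$
On the support of $\phi$, Lemma 3.1 gives
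$$\frac1{\mathbb P(B\cap Q_k(x)\ne\emptyset)}\le C+\frac C{h(2^{-k})\,\varphi(x)} .$$
Apply Theorem 5.1 to $\sigma=\mathbf 1_{A_i^c}\phi\,\nu/\varphi$. Since $G\le C\varphi$, we get
$$\mathbb E\limsup_k\int_{A_i^c}\phi\,d\mathcal C_k(\nu)\le C\int_{A_i^c}\phi\,d\nu .$$
The right-hand side tends to $0$ as $i\to\infty$. This proves convergence for $\phi$. A countable family of continuous test functions then gives vague convergence.

For (iii), take $\nu=G\lambda$, which is regular. Since $\int q_s(t,x)\,dx=1$, the time marginal of $\mu$ is at most Lebesgue measure. By Proposition 4.4 its mean is Lebesgue measure, so the two are equal almost surely. As $\mu$ is carried by the graph of $X$, (iii) follows. ∎

*Proof of Theorem 1.1.* Take $N=1$, $H=1/2$ and $\zeta=\infty$. Then $G(x)=c(d)|x|^{2-d}$. Ordering the times gives
$$G_m(x_1,\dots,x_m)=\sum_{\pi\in S_m}G(x_{\pi(1)})\prod_{i=2}^mG(x_{\pi(i)}-x_{\pi(i-1)}).$$
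Now apply Theorem 1.2. ∎

## 7 Probability of non-extinction

With all moments available, Corollary 1.4 follows from the classical computation with Kac's moment formula; compare [3].

*Proof of Corollary 1.4.* Let $p=\mathbb P(B\cap K\ne\emptyset)$. We use the following facts from [9]:

- $G*e_K\le1$ and $G*\nu_K\le G$, with equality at the regular points of $K$;
- $\int G\,de_K=p$;
- the irregular points of $K$ form a set of capacity zero.

So $e_K$ and $\nu_K$ have finite energy and are carried by the regular points. By Theorem 1.1,
$$\mathbb E\,\mathcal C(\nu_K)(\mathbb R^d)^m=m!\int\prod_{i=2}^m\frac{G(x_i-x_{i-1})}{G(x_i)}\,d\nu_K^{\otimes m}=m!\,p,$$
where we integrate in the order $x_1,x_2,\dots,x_m$. Integrating in the reverse order,
$$\mathbb E\Big(\int G\,d\mathcal C(e_K)\Big)^m=m!\int G(x_1)\prod_{i=2}^mG(x_i-x_{i-1})\,de_K^{\otimes m}=m!\,p .$$
These moments determine the law $(1-p)\delta_0+p\,\mathrm{Exp}(1)$. Both variables vanish almost surely on the event $B\cap K=\emptyset$, which has probability $1-p$. Hence both are exponential with mean $1$ given $B\cap K\neq\emptyset$. ∎
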